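\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Un}{\mathcal{P}}
\newcommand{\Bell}{\mathcal{T}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\PI}{\texttt{RMC-PI}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Policy Iteration for Robust MDPs Is Not Strongly Polynomial\\ at Any Fixed Discount Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye's theorem says that policy iteration solves Markov decision processes (MDPs) with a fixed discount factor in strongly polynomial time. Recent work extends it to robust MDPs with $L_\infty$, $L_1$, interval, weighted $L_1$ and Wasserstein uncertainty sets. We show that it fails for general polytopes, and we identify a parameter that governs the failure. Our results are as follows:
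(a)~for every discount factor in $(0,1)$, policy iteration needs $2^{\Omega(n)}$ iterations on an $n$-state robust Markov chain with one uncertain state, whose uncertainty set has $O(n)$ facets;
(b)~at a fixed discount factor, $N^{O(k+1)}$ iterations suffice when each uncertainty set is a linear image of a polytope in $\R^N$ defined by any number of constraints with small integer coefficients and by at most $N$ real constraints of rank $k$; and
(c)~this dependence on $k$ is optimal up to the constant in the exponent.
The upper bound includes all the families above, together with intersections of any fixed number of such sets.
\end{abstract}

\section{Introduction}

\paragraph{Robust Markov decision processes.}
A robust Markov decision process (RMDP) models an agent that does not know its transition probabilities exactly~\cite{Iye05,NE05}. In the $(s,a)$-rectangular model, each state-action pair has an uncertainty set of distributions, and an adversary picks the distribution that is used. The agent minimizes the expected discounted cost and the adversary maximizes it. Fixing the agent's policy leaves a robust Markov chain (RMC), in which only the adversary makes choices.

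\paragraph{Policy iteration and exact values.}
The standard exact method for RMDPs has two nested loops. The outer loop improves the agent's policy. The inner loop evaluates that policy by running policy iteration for the adversary on the resulting RMC. Asadi, Chatterjee, Montaseri and Shafiee~\cite[Theorem~1]{ACMS26} prove that, at a fixed discount factor, the outer loop takes polynomially many steps for all compact uncertainty sets. The total number of iterations is therefore decided by the inner loop, which is our subject.

\paragraph{Polyhedral uncertainty sets and motivation.}
Much of what is known about a transition distribution takes the form of linear constraints. Examples are confidence intervals, transport budgets, and bounds on the expectations of features of the next state. Such constraints define a polytope. An RMC with polyhedral uncertainty is an ordinary MDP whose actions are the vertices of the polytopes. The number of vertices can be exponential in the number of constraints, so bounds for ordinary MDPs do not give polynomial bounds for RMCs.

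\paragraph{Previous computational results.}
At a fixed discount factor, policy iteration is strongly polynomial for MDPs~\cite{Ye11} and for turn-based stochastic games~\cite{HMZ13}. For RMDPs this was proved for $L_\infty$ balls in~\cite{ACG26} and for $L_1$ balls in~\cite{ACMS26}. The latter paper lists other uncertainty sets, and lower bounds, as open directions. Zhong and Ye~\cite{ZY26a} give a general sufficient condition, sharpen these bounds, and add interval, weighted $L_1$ and Wasserstein sets.

For general polytopes, Suilen and P\'erez~\cite{SP26} replace the inner loop by one linear program. With the recently announced strongly polynomial algorithm for linear programming~\cite{Ope26}, this solves explicitly given polyhedral RMDPs in strongly polynomial time at a fixed discount factor. None of these results says whether policy iteration itself is strongly polynomial for all polytopes. We know of no earlier superpolynomial lower bound at a fixed discount factor.

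\paragraph{Our contributions.}
First, we prove an exponential lower bound for every discount factor (Theorem~\ref{thm:lower}). It holds when the algorithm starts from the nominal model, and for every tie-breaking rule. The uncertainty set can be a set of distributions with prescribed moments, or an $L_r$ ball in a linear feature space for any $r\in[1,\infty]$. Second, we prove an upper bound that depends on the real data only through the rank $k$ of the non-integer part of the constraint matrix (Theorem~\ref{thm:upper}). Third, we combine the two: the worst-case number of iterations is polynomial exactly when $k$ is bounded (Theorem~\ref{thm:tight}).

\paragraph{Technical contributions.}
Every iteration multiplies the error by at most the discount factor. A long run must therefore pass through exponentially many orders of magnitude, and the polytope must stop the algorithm from skipping them. We obtain such a polytope by duality from a small circuit that computes a very slowly growing concave function. The circuit first reads the digits of the logarithm of its input, and then reassembles the same digits with much smaller place values.

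For the upper bound, we measure progress by the slopes of the edges of the uncertainty sets with respect to the optimal value vector. The possible slopes do not depend on the right-hand sides of the constraints once that vector is fixed. This allows exponentially many constraints with unrelated real right-hand sides.

\paragraph{Related works.}
Policy iteration can be exponential on ordinary MDPs when the discount factor tends to $1$ with the size of the instance~\cite{Fea10,HDJ12,ZY26b}. By Ye's theorem, such examples do not exist at a fixed discount factor.

The analysis of a linear program through the exponents of a large parameter is taken from the work of Allamigeon, Benchimol, Gaubert and Joswig on interior point methods~\cite{ABGJ18}. The first half of our circuit is a variant of their recurrence with more than two branches per gate. The second half and the reduction to policy iteration are new to our knowledge.

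Policy iteration is a form of Newton's method~\cite{PB79}. The Newton--Dinkelbach method for fractional programs~\cite{Din67} takes a strongly polynomial number of steps over $0/1$ domains~\cite{Rad98}; see also~\cite{DKNV20}. Our counting of orders of magnitude follows a lemma of Goemans used in~\cite{Rad98} and its analogue in~\cite{ACG26,ACMS26}. The split into an integer matrix and a few real side constraints is classical in linear programming~\cite{Tar86,NPT92}.

\section{Preliminaries}

\paragraph{Notation.}
We write $\Delta(\St)$ for the set of distributions on a finite set $\St$. Inequalities between vectors hold coordinatewise. The \emph{scale} of a positive number $x$ is $\lfloor\log_2x\rfloor$.

\paragraph{Robust Markov chains.}
An RMC consists of a set $\St$ of $n$ states, a cost vector $c\in\R^\St$, and a nonempty compact set $\Un(s)\subseteq\Delta(\St)$ for each state $s$. A state is \emph{absorbing} if $\Un(s)$ contains only the point mass at $s$. The discount factor is $\gamma\in(0,1)$, and $H=1/(1-\gamma)$.

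\paragraph{Policies and values.}
A policy $\tau$ selects a distribution $\tau(s)\in\Un(s)$ for every state. These distributions are the rows of a matrix $P^\tau$, and the value of $\tau$ is $v^\tau=(I-\gamma P^\tau)^{-1}c$. The Bellman operator
\[
(\Bell v)(s)=c(s)+\gamma\max_{p\in\Un(s)}p\cdot v
\]
is a $\gamma$-contraction in the maximum norm. Its fixed point $v^\star$ is the optimal value~\cite{Iye05}. A policy is \emph{greedy} for $v$ if it attains the maximum above at every state. It is \emph{optimal} if $v^\tau=v^\star$.

\paragraph{Policy iteration.}
The algorithm \PI{} of~\cite{ACG26,ACMS26} starts from a policy $\tau^0$ and repeats two steps for $t=0,1,\dots$:
\begin{enumerate}
\item \emph{Evaluation.} Compute $v^t=v^{\tau^t}$.
\item \emph{Improvement.} Choose a policy $\tau^{t+1}$ that is greedy for $v^t$.
\end{enumerate}
A \emph{run} is any sequence of policies obtained in this way, with arbitrary tie-breaking. Its \emph{length} is the least $t$ for which $\tau^t$ is optimal, or $\infty$ if there is none.

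\paragraph{Problem statement.}
Fix $\gamma$. For which polyhedral uncertainty sets is the length of every run bounded by a polynomial in the dimensions of the input?

\section{Overview of Results}

\subsection{Complexity Definitions}

\paragraph{Strongly polynomial algorithms.}
A strongly polynomial algorithm uses a number of arithmetic operations that is polynomial in the number of input entries, and keeps all intermediate numbers at polynomial bit length. Hence a run whose length is superpolynomial in the number of input entries rules out strong polynomiality, however the two steps are implemented.

\paragraph{Descriptions of uncertainty sets.}
We separate the constraints with small integer coefficients from the others.

\begin{definition}\label{def:type}
Let $N\ge n$, $K\ge1$ and $k\ge0$ be integers. A set $\Un\subseteq\Delta(\St)$ has \emph{type} $(N,K,k)$ if $\Un=\{\Pi q:q\in Q\}$ for a nonempty bounded polyhedron
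\[
Q=\{q\in\R^N: Aq\le b,\ Bq\le f\},
\]
where $A$ has integer entries in $[-K,K]$ and any number of rows, and $B$ has at most $N$ rows and rank at most $k$. The entries of $\Pi$, $b$, $B$ and $f$ are arbitrary real numbers.
\end{definition}

\subsection{Main Results}

\begin{theorem}\label{thm:lower}
Let $\gamma\in(0,1)$, and let $m\ge2$ and $d\ge1$ be integers. There are a set $\St$ of $n=3md+5$ states with costs in $\{0,1\}$, a state $s$, a rational distribution $\hat p\in\Delta(\St)$, and a rational matrix $\Phi$ with $3d+2$ rows, such that the following holds for all $r\in[1,\infty]$ and $\delta\in[0,1]$. In the RMC where all states other than $s$ are absorbing and
\begin{equation}\label{eq:set}
\Un(s)=\{p\in\Delta(\St):\norm{\Phi(p-\hat p)}_r\le\delta\},
\end{equation}
every run of \PI{} with $\tau^0(s)=\hat p$ has length at least $\lfloor m^d/2\rfloor$.
\end{theorem}

For $m=2$ the bound is $2^{(n-11)/6}$. For $\delta=0$ or $r=\infty$, the set~\eqref{eq:set} is a polytope with $O(n)$ facets. Thus \PI{} is not strongly polynomial at any fixed discount factor. An RMC is an RMDP with one action, so the same holds for nested policy iteration on RMDPs.

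\begin{theorem}\label{thm:upper}
If all uncertainty sets of an RMC have type $(N,K,k)$, then for arbitrary real costs every run of \PI{} has length
\[
O\bigl((N+1)^{3k+8}\,\log^3(2NK)\,H\log(2H)\bigr),
\]
with an absolute implied constant.
\end{theorem}

For an RMDP, this bounds each inner loop. At a fixed discount factor, the number of inner loops is at most linear in the number of state-action pairs~\cite[Theorem~1]{ACMS26}.

\begin{theorem}\label{thm:tight}
Fix $\gamma\in(0,1)$. Let $I(N,k)$ be the maximum length of a run of \PI{} on an RMC with uncertainty sets of type $(N,1,k)$. For $N\ge100$ and $5\le k\le\sqrt N$,
\[
I(N,k)=N^{\Theta(k)}.
\]
For any function $k(N)\le N$, the quantity $I(N,k(N))$ is polynomially bounded if and only if $k(N)$ is bounded.
\end{theorem}

The next two corollaries translate these theorems to familiar models.

\begin{corollary}\label{cor:positive}
Fix $\gamma$ and $k$. Suppose that each uncertainty set is an intersection of
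\begin{itemize}
\item any finite number of $L_1$ balls, $L_\infty$ balls, and upper or lower bounds on probabilities of events, and
\item at most $k$ further sets, each a weighted $L_1$ ball, a Wasserstein ball, or a halfspace.
\end{itemize}
Then every run of \PI{} has length polynomial in $n$, independently of all numerical data.
\end{corollary}

\begin{corollary}\label{cor:negative}
For every $\gamma\in(0,1)$ and $d\ge1$, each of the following can take at least $2^{d-1}$ iterations:
\begin{enumerate}
\item \PI{} on three states, with one uncertainty set given by $O(d)$ linear constraints in $O(d)$ auxiliary variables;
\item \PI{} on $O(d)$ states, with one uncertainty set that is an intersection of $O(d)$ weighted $L_1$ balls;
\item the Newton--Dinkelbach method on a linear fractional program with $O(d)$ variables and constraints, whose denominator lies in $[1-\gamma,1]$ on the feasible set.
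\end{enumerate}
\end{corollary}

\begin{table}[t]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Uncertainty sets & Iterations of \PI & Reference\\
\midrule
\multicolumn{3}{@{}l}{\emph{Upper bounds}}\\
\quad $L_1$, $L_\infty$ & $\mathrm{poly}(n)$ & \cite{ACG26,ACMS26,ZY26a}\\
\quad Interval, weighted $L_1$, Wasserstein & $\mathrm{poly}(n)$ & \cite{ZY26a}\\
\quad Type $(N,K,k)$ & $N^{O(k+1)}\log^3(2K)$ & Theorem~\ref{thm:upper}\\
\midrule
\multicolumn{3}{@{}l}{\emph{Lower bounds}}\\
\quad $k$ moment equations, $5\le k\le\sqrt n$ & $n^{\Omega(k)}$ & Theorems~\ref{thm:lower} and~\ref{thm:tight}\\
\quad Polytopes with $O(n)$ facets & $2^{\Omega(n)}$ & Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Iteration bounds at a fixed discount factor.}
\label{tab:bounds}
\end{table}

\paragraph{Significance.}
Table~\ref{tab:bounds} summarizes the bounds. Theorem~\ref{thm:lower} shows that the extensions of Ye's theorem cannot be continued to all polytopes. They already fail when an $L_1$ or $L_\infty$ distance is measured after a linear map. Theorem~\ref{thm:upper} gives one reason for all the positive cases in the table: each has $k\le1$. Theorem~\ref{thm:tight} shows that the restriction to bounded rank cannot be weakened to any unbounded function of the dimension.

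\section{Overview of Theorem~\ref{thm:lower}: An Exponential Lower Bound}

The proof has three steps, and is given in full in Appendix~\ref{app:lower}.

\paragraph{A slowly growing concave function.}
We build a circuit with $3d$ gates. Each gate takes the minimum of $m$ positive linear forms in two earlier nodes. The output is a function $G(x)$, and we examine it at $m^d$ points $x_j$. From one point to the next, $G$ grows by a factor of at least $4$. However, its total growth over all the points is smaller than any single ratio $x_j/x_{j-1}$.

\paragraph{The dual polytope.}
Give every linear form a multiplier and impose a conservation law at every node. After scaling, the multipliers become transition probabilities from $s$. Only two statistics of a distribution affect the algorithm. One is the probability $\eta$ of entering a state of cost $0$. The other is $\xi=\frac12-p(s)$. By duality, all feasible distributions satisfy
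\[
\xi\,G(x_j)\le\eta\,x_j+\tfrac34\qquad\text{for every }j,
\]
and for each $j\ge1$ there is one with $\xi=1/(2G(x_j))$ and $\eta\le1/(2x_j)$.

\paragraph{The run.}
A policy is optimal exactly when $\eta=0$. If the current relative error is $e$, the improvement step maximizes $\xi e-\eta$, and the next error is at least $\gamma\eta$. While $e\ge2G(x_j)/x_j$, the maximizer has $\xi\ge1/(4G(x_j))$. The inequality for $j+1$ then forces $\eta\ge1/(4x_{j+1})$. Because $G$ grows so slowly, the new error is still above the threshold for $j+2$. So each iteration advances by at most two of the $m^d$ indices.

\section{Overview of Theorem~\ref{thm:upper}: Constraints of Bounded Rank}

The full proof is in Appendix~\ref{app:upper}.

\paragraph{Edge slopes control the error.}
The slope of an edge is the rate at which $p\cdot v^\star$ changes along it. Suppose that the current error is $e$. A greedy vertex is joined to an optimal vertex by a path whose edges all have slope at most $ne$. Hence the next error is bounded by the largest slope $\rho\le ne$, multiplied by a factor of polynomial bit length. After polynomially many further iterations, $\rho$ has halved. It remains to count the scales that slopes can have.

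\paragraph{Slopes have few scales.}
An edge is cut out by rows of $A$ and by at most $k$ rows of $B$. Fix those rows of $B$. By Laplace expansion, the numerator and denominator of the slope are each an integer combination of at most $N^{k+1}$ fixed real numbers, with coefficients of polynomial bit length. A pigeonhole argument shows that such combinations have few scales.

\medskip
Theorem~\ref{thm:tight} and the corollaries follow by choosing parameters and descriptions; see Appendix~\ref{app:rest}.

\section{Conclusion and Limitations}

A fixed discount factor does not make robust policy iteration strongly polynomial. Over the classes of Definition~\ref{def:type}, its worst-case behavior is governed by the rank of the real constraints.

The results have three limitations. First, the constants in the exponents do not match, and for $L_1$ and $L_\infty$ balls the specialized bounds have smaller degree than Theorem~\ref{thm:upper}. Second, the hard instances use numbers of exponential bit length. This is unavoidable, since geometric convergence bounds the length of a run on an explicit rational polytope by a polynomial in the bit length. Third, we do not settle whether some algorithm solves RMDPs in strongly polynomial time when the discount factor is part of the input. That question contains the corresponding open problem for turn-based stochastic games.

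\appendix

\section{Proof of Theorem~\ref{thm:lower}: An Exponential Lower Bound}\label{app:lower}

Fix $\gamma$, $m$ and $d$, and put $J=m^d$. We construct the circuit, then the RMC, and then analyze the run.

\subsection{A Slowly Growing Concave Function}

A \emph{circuit} has two inputs $X,Y$ and a sequence of gates. Inputs and gates are called nodes. Each gate has the form
\[
g=\min_{0\le l<m}\bigl(\alpha_{g,l}\,g'+\beta_{g,l}\,g''\bigr),
\]
where $g'$ and $g''$ are earlier nodes and the coefficients are positive rationals. The last gate is the output $G$. Inputs have depth $0$, and the depth of $g$ is one more than the larger depth of $g'$ and $g''$. We write $h(x)$ for the value of a node $h$ when $X=x>0$ and $Y=1$. This value is positive and nondecreasing in $x$.

\begin{lemma}\label{lem:circuit}
There are a circuit with $3d$ gates and depth $2d$, and integers $1=x_0<x_1<\dots<x_{J-1}$, such that the numbers $G_j=G(x_j)$ satisfy $G_0\ge1$ and
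\begin{equation}\label{eq:growth}
G_j\ge4G_{j-1},\qquad x_j\ge\frac8\gamma\,G_j\,x_{j-1}\qquad(1\le j<J).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
\theta=4^{d+1},\qquad M=J+\lceil\log_\theta(2/\gamma)\rceil,\qquad w_i=M(2m)^i .
\]
Let $U_d=Y$ and $V_d=X$. For $i=d-1,\dots,0$, define the gates
\begin{align*}
U_i&=\min_{0\le l<m}\bigl(\theta^{lw_i}\,U_{i+1}+\theta^{-(l+1)w_i}\,V_{i+1}\bigr),\\
V_i&=\min_{0\le l<m}\bigl(\theta^{lw_i}\,U_{i+1}+\theta^{-lw_i}\,V_{i+1}\bigr).
\end{align*}
Let $W_0$ be the node $U_0$. For $i=0,\dots,d-1$, define the gate
\[
W_{i+1}=\min_{0\le l<m}\bigl(\theta^{lm^i}\,U_{i+1}+\theta^{-l(w_i-m^i)}\,W_i\bigr).
\]
The output is $G=W_d$. There are $3d$ gates, and the depth is $2d$.

For $0\le j<J$, write $j=\sum_{i<d}j_im^i$ with digits $0\le j_i<m$. Define
\[
R_i=\sum_{u<i}j_uw_u,\qquad \lambda_j=2R_d,\qquad x_j=\theta^{\lambda_j}.
\]
For every choice of the digits,
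\begin{equation}\label{eq:tail}
0\le2R_i\le2(m-1)M\,\frac{(2m)^i-1}{2m-1}\le w_i .
\end{equation}

\emph{Passing to exponents.}
Fix $j$. Assign an exponent $\bar h$ to every node as follows. Put $\bar X=\lambda_j$ and $\bar Y=0$. For a gate, put
\[
\bar g=\min_l\max\bigl(\log_\theta\alpha_{g,l}+\bar{g'},\ \log_\theta\beta_{g,l}+\bar{g''}\bigr).
\]
A sum of two positive numbers lies between their maximum and twice their maximum. By induction,
\begin{equation}\label{eq:lift}
\theta^{\bar h}\le h(x_j)\le2^{\operatorname{depth}(h)}\,\theta^{\bar h}.
\end{equation}
We claim that for $0\le i\le d$,
\begin{equation}\label{eq:claim}
\bar U_i=\sum_{i\le u<d}j_uw_u,\qquad \bar V_i=\bar U_i+2R_i,\qquad \bar W_i=\bar U_i+(j\bmod m^i).
\end{equation}

\emph{Reading the digits.}
The first two identities hold for $i=d$. Assume them for $i+1$, so that $\bar V_{i+1}=\bar U_{i+1}+2j_iw_i+2R_i$. Then
\[
\bar U_i-\bar U_{i+1}=\min_l\max\bigl(lw_i,\ (2j_i-l-1)w_i+2R_i\bigr).
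\]
For $l=j_i$ the maximum is $j_iw_i$, by~\eqref{eq:tail}. For $l>j_i$ the first entry is at least $j_iw_i$, and for $l<j_i$ the second entry is. Hence the minimum is $j_iw_i$. Similarly,
\[
\bar V_i-\bar U_{i+1}=\min_l\max\bigl(lw_i,\ (2j_i-l)w_i+2R_i\bigr).
\]
For $l=j_i$ the maximum is $j_iw_i+2R_i$. For $l>j_i$ the first entry is at least this large, by~\eqref{eq:tail}. For $l<j_i$ the second entry is larger. This proves the first two identities.

\emph{Reassembling the digits.}
The third identity holds for $i=0$. Assume it for $i$, and let $z=j\bmod m^i$. Then $\bar W_i=\bar U_{i+1}+j_iw_i+z$, so
\[
\bar W_{i+1}-\bar U_{i+1}=\min_l\max\bigl(lm^i,\ (j_i-l)w_i+lm^i+z\bigr).
\]
For $l=j_i$ the maximum is $j_im^i+z=j\bmod m^{i+1}$. For $l>j_i$ the first entry is larger, because $z<m^i$. For $l<j_i$ the second entry is at least as large, because $w_i\ge m^i$. This proves~\eqref{eq:claim}.

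\emph{Growth.}
By~\eqref{eq:claim} we have $\bar G=j$. So~\eqref{eq:lift} gives
\[
\theta^j\le G_j\le4^d\theta^j=\theta^{j+1}/4 .
\]
It follows that $G_0\ge1$, that $G_j\ge4G_{j-1}$, and that $G_j\le\theta^J/4$. Passing from $j-1$ to $j$ increases one digit, say digit $i$, by one and resets the lower digits to zero. Applying~\eqref{eq:tail} to the digits of $j-1$ gives $\lambda_j-\lambda_{j-1}\ge2w_i-w_i\ge M$. Therefore
\[
x_j/x_{j-1}\ge\theta^M\ge2\theta^J/\gamma\ge8G_j/\gamma .\qedhere
\]
\end{proof}

\subsection{The Dual Polytope}

Take the circuit of Lemma~\ref{lem:circuit}. Let $C\ge1$ be its largest coefficient, and set
\[
Z=4(2C)^{2d},\qquad \Lambda=4\sum_{\text{nodes }h}h(x_{J-1}).
\]
The RMC has the following $3md+5$ states:
\begin{itemize}
\item the uncertain state $s$, of cost $1$;
\item two absorbing states $\bot_1,\bot_2$, of cost $0$;
\item two absorbing states $\top_1,\top_2$, of cost $1$;
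\item an absorbing state $(g,l)$ of cost $1$, for each gate $g$ and each $0\le l<m$.
\end{itemize}
For $p\in\Delta(\St)$, define
\[
\xi=\tfrac12-p(s),\qquad \eta=p(\bot_1)+p(\bot_2),\qquad y_{g,l}=Z\,p(g,l).
\]
The \emph{demand} at the output is $D_G=\xi$. The demand at any other node $h$ is
\[
D_h=\sum_{g:\,g'=h}\ \sum_l\alpha_{g,l}\,y_{g,l}\ +\sum_{g:\,g''=h}\ \sum_l\beta_{g,l}\,y_{g,l}.
\]
Each node has a \emph{residual}:
\[
\res_X=D_X-p(\bot_1),\qquad \res_Y=D_Y+4p(\top_1)-\tfrac12,\qquad \res_g=D_g-\sum_ly_{g,l}\quad\text{for gates }g.
\]
The nominal distribution is given by
\[
\hat p(s)=\tfrac12,\qquad \hat p(\top_1)=\tfrac18,\qquad \hat p(\bot_2)=\tfrac38 .
\]
The $3d+2$ residuals are affine functions of $p$, and they all vanish at $\hat p$. So there is a rational matrix $\Phi$ with
\[
\Phi(p-\hat p)=\Lambda\cdot(\res_h)_h .
\]
Define $\Un(s)$ by~\eqref{eq:set}. For all $r\in[1,\infty]$ and $\delta\in[0,1]$, this set contains every distribution whose residuals vanish, and each of its members satisfies $|\res_h|\le1/\Lambda$ for every node $h$.

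\begin{lemma}\label{lem:dual}
The following statements hold.
\begin{enumerate}
\item Every $p\in\Un(s)$ satisfies $\xi\,G_j\le\eta\,x_j+\frac34$ for all $0\le j<J$.
\item For each $1\le j<J$, some $p\in\Un(s)$ has $\xi=1/(2G_j)$ and $\eta\le1/(2x_j)$.
\item Some $p\in\Un(s)$ has $\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Item 1.} Let $x=x_j$. Since all $y_{g,l}$ are nonnegative, the definition of a gate gives
\begin{equation}\label{eq:weak}
\sum_{g,l}y_{g,l}\,g(x)\ \le\ \sum_{g,l}y_{g,l}\bigl(\alpha_{g,l}\,g'(x)+\beta_{g,l}\,g''(x)\bigr)\ =\sum_{\text{nodes }h}D_h\,h(x)-\xi\,G(x).
\end{equation}
The left side equals $\sum_{\text{gates }g}(D_g-\res_g)\,g(x)$. Cancel the terms $D_g\,g(x)$ and substitute the residuals of the inputs:
\begin{align*}
\xi\,G(x)&\le xD_X+D_Y+\sum_{\text{gates }g}\res_g\,g(x)\\
&=x\,p(\bot_1)+\tfrac12-4p(\top_1)+\sum_{\text{nodes }h}\res_h\,h(x).
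\end{align*}
The last sum is at most $\frac14$, because $|\res_h|\le1/\Lambda$ and $0<h(x)\le h(x_{J-1})$. Since $p(\bot_1)\le\eta$, the claim follows.

\emph{Item 2.} Put $\xi=1/(2G_j)\in(0,\frac12]$. Process the gates in reverse order. When a gate $g$ is reached, $D_g$ is already determined and is nonnegative. Choose an index $l$ that attains the minimum defining $g(x_j)$. Set $y_{g,l}=D_g$, and set the other multipliers of $g$ to zero. With this choice,~\eqref{eq:weak} is an equality at $x=x_j$, and so
\[
\tfrac12=\xi\,G_j=x_jD_X+D_Y .
\]
Hence $0\le D_Y\le\frac12$ and $0\le D_X\le1/(2x_j)\le\frac18$, where we used $x_j\ge8$.

Each $D_g$ is $\xi$ times a sum over the paths from $G$ down to $g$, where a path contributes the product of the chosen coefficients along it. At most $2^i$ paths of length $i$ leave $G$. Thus
\[
\sum_{g,l}y_{g,l}\le\tfrac12\sum_{i=0}^{2d}(2C)^i\le(2C)^{2d}=Z/4 .
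\]
Now set
\[
p(s)=\tfrac12-\xi,\quad p(g,l)=y_{g,l}/Z,\quad p(\bot_1)=D_X,\quad p(\bot_2)=0,\quad p(\top_1)=\tfrac14\bigl(\tfrac12-D_Y\bigr).
\]
These numbers are nonnegative and sum to at most $\frac12+\frac14+\frac18+\frac18=1$. Put the remaining mass on $\top_2$. All residuals vanish, so $p\in\Un(s)$, and $\eta=D_X\le1/(2x_j)$.

\emph{Item 3.} Start from $\hat p$ and move the mass of $\bot_2$ to $\top_2$. This changes no residual.
\end{proof}

\subsection{The Run}

For $e\ge0$, let $u_e$ be the vector with $u_e(s)=H(1-e)$ and $u_e(a)=Hc(a)$ at every absorbing state $a$. For every distribution $p$,
\begin{equation}\label{eq:objective}
p\cdot u_e=H\bigl(1-\eta-p(s)\,e\bigr)=H\bigl(1-\tfrac e2+\xi e-\eta\bigr).
\end{equation}
So a policy is greedy for $u_e$ exactly when its distribution at $s$ maximizes $\xi e-\eta$ over $\Un(s)$.

The value of the policy that selects $p$ is $u_{e(p)}$, where $e(p)$ solves $H(1-e)=1+\gamma\,p\cdot u_e$. By~\eqref{eq:objective}, this equation reads $e=\gamma(\eta+p(s)e)$. Hence
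\begin{equation}\label{eq:error}
e(p)=\frac{\gamma\,\eta}{1-\gamma\,p(s)}\ \ge\ \gamma\,\eta .
\end{equation}
By item~3 of Lemma~\ref{lem:dual}, a policy is optimal exactly when $e(p)=0$.

Define the thresholds $\varepsilon_j=2G_j/x_j>0$. By~\eqref{eq:growth} and $G_{j-1}\ge1$,
\begin{equation}\label{eq:thresholds}
\varepsilon_j\le\frac{\gamma}{4x_{j-1}}\le\varepsilon_{j-1}\qquad(1\le j<J).
\end{equation}

\begin{lemma}\label{lem:step}
Let $1\le j\le J-3$ and $e\ge\varepsilon_j$. Every maximizer $p$ of $\xi e-\eta$ over $\Un(s)$ satisfies $e(p)\ge\varepsilon_{j+2}$.
\end{lemma}

\begin{proof}
Note that $1/(2x_j)=\varepsilon_j/(4G_j)\le e/(4G_j)$. Comparing $p$ with the distribution in item~2 of Lemma~\ref{lem:dual} gives
\[
\xi e-\eta\ \ge\ \frac e{2G_j}-\frac1{2x_j}\ \ge\ \frac e{4G_j}.
\]
Since $\eta\ge0$ and $e>0$, we get $\xi\ge1/(4G_j)$. By~\eqref{eq:growth}, $\xi\,G_{j+1}\ge1$. Item~1 of Lemma~\ref{lem:dual}, applied to $j+1$, now gives $\eta\ge1/(4x_{j+1})$. By~\eqref{eq:error} and~\eqref{eq:thresholds},
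\[
e(p)\ge\frac{\gamma}{4x_{j+1}}\ge\varepsilon_{j+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $e_t=e(\tau^t(s))$, so that $v^t=u_{e_t}$. By~\eqref{eq:error} and~\eqref{eq:thresholds}, $e_0\ge3\gamma/8\ge\varepsilon_1$. Lemma~\ref{lem:step} and induction give $e_t\ge\varepsilon_{2t+1}>0$ whenever $2t+1\le J-1$. Hence $\tau^t$ is not optimal for $t\le\lfloor J/2\rfloor-1$, and the run has length at least $\lfloor m^d/2\rfloor$.
\end{proof}

\begin{remark}[Variants of policy iteration]
The thresholds are nonincreasing. So the same induction applies whenever $\tau^{t+1}$ is greedy for some $u_e$ with $e\ge\min(e_0,\dots,e_t)$. This covers methods that start from the nominal value and replace later evaluations by finitely many Bellman updates of the current policy. It also covers constraint generation, which solves the MDP formed by all distributions found so far. Each of these needs at least $\lfloor m^d/2\rfloor$ greedy steps to find an optimal policy.
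\end{remark}

\section{Proof of Theorem~\ref{thm:upper}: Constraints of Bounded Rank}\label{app:upper}

For each state $s$, fix a description $\Un(s)=\Pi_sQ_s$ of type $(N,K,k)$. Define the \emph{regret} of $p\in\Un(s)$ by
\[
\reg(s,p)=\max_{p'\in\Un(s)}p'\cdot v^\star-p\cdot v^\star .
\]
We begin with two standard facts, which also appear in~\cite{ACMS26}.

\begin{lemma}\label{lem:standard}
Every policy $\tau$ satisfies $\norm{v^\star-v^\tau}_\infty\le H\max_s\reg(s,\tau(s))$. If $\tau'$ is greedy for $v^\tau$, then $\norm{v^\star-v^{\tau'}}_\infty\le\gamma\norm{v^\star-v^\tau}_\infty$.
\end{lemma}

\begin{proof}
The Bellman equations give $(I-\gamma P^\tau)(v^\star-v^\tau)=\gamma\,(\reg(s,\tau(s)))_s$. The matrix $(I-\gamma P^\tau)^{-1}=\sum_i(\gamma P^\tau)^i$ is nonnegative and has row sums $H$. This proves the first claim, and also $v^\tau\le v^\star$. Next, $\Bell v^\tau\ge v^\tau$, so
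\[
v^{\tau'}-v^\tau=(I-\gamma P^{\tau'})^{-1}(\Bell v^\tau-v^\tau)\ge\Bell v^\tau-v^\tau .
\]
Thus $\Bell v^\tau\le v^{\tau'}\le v^\star$. The second claim follows because $\Bell$ is a $\gamma$-contraction.
\end{proof}

\subsection{Edge Slopes Control the Error}

Let $[q,q']$ be an edge of some $Q_s$ with $y=\Pi_s(q'-q)\ne0$. Its \emph{slope} is $|v^\star\cdot y|/\norm y_\infty$. Let $\Sigma$ be the finite set of all positive slopes, over all states. For $e\ge0$, let $\rho(e)$ be the largest element of $\Sigma\cup\{0\}$ that is at most $ne$.

The matrix $A$ in a description has at most $(2K+1)^N$ distinct rows. Among constraints with the same row, only those with the smallest right-hand side can be tight. A vertex is determined by $N$ independent tight constraints. Hence each $Q_s$ has at most
\[
\nu=\bigl((2K+1)^N+N\bigr)^N
\]
vertices.

\begin{lemma}\label{lem:path}
Let $v\in\R^\St$ and $e=\norm{v^\star-v}_\infty$. If $\tau$ is greedy for $v$, then $\norm{v^\star-v^\tau}_\infty\le H\nu\,\rho(e)$.
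\end{lemma}

\begin{proof}
Fix a state $s$. For $\lambda\in[0,1]$, let $v_\lambda=(1-\lambda)v+\lambda v^\star$, and let $F_\lambda$ be the face of $Q_s$ on which $v_\lambda\cdot\Pi_sq$ is maximal. Let $\Gamma$ be the union of the vertex-edge graphs of these faces.

We first show that $\Gamma$ is connected. The graph of each $F_\lambda$ is connected, so it lies in one component of $\Gamma$. For each vertex $q$, the set $\{\lambda:q\in F_\lambda\}$ is closed. The components of $\Gamma$ therefore partition $[0,1]$ into finitely many nonempty closed sets. Since $[0,1]$ is connected, there is only one component.

Now take an edge $[q,q']$ of $F_\lambda$, and let $y=\Pi_s(q'-q)$. Since $v_\lambda\cdot y=0$,
\[
|v^\star\cdot y|=(1-\lambda)\,|(v^\star-v)\cdot y|\le ne\,\norm y_\infty .
\]
If $y\ne0$, the slope of the edge is at most $ne$, and hence at most $\rho(e)$. Also $\norm y_\infty\le1$, because $y$ is a difference of two distributions. So $|v^\star\cdot y|\le\rho(e)$ for every edge of $\Gamma$.

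Every vertex of $F_0$ is joined in $\Gamma$ to a vertex of $F_1$ by a path with fewer than $\nu$ edges. Its image under $\Pi_s$ therefore has regret at most $\nu\rho(e)$. The distribution $\tau(s)$ is a convex combination of such images, so $\reg(s,\tau(s))\le\nu\rho(e)$. Apply Lemma~\ref{lem:standard}.
\end{proof}

\begin{lemma}\label{lem:length}
Suppose that the elements of $\Sigma$ have $D$ distinct scales, and let $\ell=\lceil H\ln(2nH\nu)\rceil$. Then every run has length at most $(\ell+1)D+1$.
\end{lemma}

\begin{proof}
Let $e_t=\norm{v^\star-v^t}_\infty$ and $\rho_t=\rho(e_t)$. By Lemmas~\ref{lem:standard} and~\ref{lem:path}, and since $\gamma^\ell\le\exp(-\ell/H)$,
\[
\rho_{t+\ell+1}\le n\,e_{t+\ell+1}\le n\gamma^\ell e_{t+1}\le n\gamma^\ell H\nu\,\rho_t\le\rho_t/2 .
\]
So the positive terms of $\rho_0,\rho_{\ell+1},\rho_{2(\ell+1)},\dots$ form an initial segment and have distinct scales. They belong to $\Sigma$, so there are at most $D$ of them. Hence $\rho_{(\ell+1)D}=0$, and Lemma~\ref{lem:path} gives $e_{(\ell+1)D+1}=0$.
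\end{proof}

\subsection{Slopes Have Few Scales}

The next lemma is a version of the counting lemmas in~\cite{Rad98,ACG26} with an explicit dependence on the size of the coefficients.

\begin{lemma}\label{lem:count}
Let $w\in\R^\mu$, and let $\kappa\ge1$ be an integer. The nonzero numbers $|z\cdot w|$ with $z\in\Z^\mu$ and $\norm z_\infty\le\kappa$ have at most $4\mu\log_2(6\mu\kappa)$ distinct scales.
\end{lemma}

\begin{proof}
Suppose that there are $D\ge1$ scales, and let $L=\lceil D/2\rceil$. Taking every second scale and changing signs if needed, we find admissible vectors $z_1,\dots,z_L$ with $z_i\cdot w>0$ and $z_i\cdot w>2\,z_{i+1}\cdot w$. Each of the numbers $z_i\cdot w$ exceeds the sum of all later ones. So their $2^L$ subset sums are distinct, and the same holds for the subset sums of the vectors. These are integer vectors with entries in $[-L\kappa,L\kappa]$. Hence $2^L\le(3L\kappa)^\mu$.

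Put $u=L/\mu$. Then $u\le\log_2(3\mu\kappa)+\log_2u\le\log_2(3\mu\kappa)+u/2+1$. Therefore $u\le2\log_2(6\mu\kappa)$, and $D\le2\mu u$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:scales}
The elements of $\Sigma$ have $O\bigl((N+1)^{3k+6}\log^2(2NK)\bigr)$ distinct scales.
\end{lemma}

\begin{proof}
Fix a state, and drop its subscript from $Q$ and $\Pi$. For an edge of $Q$, choose $N-1$ linearly independent constraints that are tight on it. Let $B_I$ and $A'$ be the chosen rows of $B$ and $A$. Independence implies $|I|\le k$. Define $g\in\R^N$ by
\[
a\cdot g=\det\begin{pmatrix}a^\top\\ B_I\\ A'\end{pmatrix}\qquad\text{for all }a\in\R^N .
\]
Then $g$ is nonzero and orthogonal to the chosen rows, so it is parallel to the edge. When the slope is defined, it equals $|a_0\cdot g|/|a_i\cdot g|$ for some $1\le i\le n$. Here $a_0=\Pi^\top v^\star$, and $a_1,\dots,a_n$ are the rows of $\Pi$.

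Expand the determinant along its first $|I|+1$ rows:
\[
a\cdot g=\sum_{|E|=|I|+1}\pm\det\bigl(A'_{E^c}\bigr)\,\det\begin{pmatrix}a^\top\\ B_I\end{pmatrix}_{\!E}.
\]
The sum is over sets $E$ of columns, and the subscripts $E$ and $E^c$ select columns. An empty determinant is $1$. The sum has $\mu\le\min(N^{k+1},2^N)$ terms. In each term, the first factor is an integer of absolute value at most $\kappa=(NK)^N$. The second factor depends only on $a$, $I$ and $E$. By Lemma~\ref{lem:count}, for fixed $a$ and $I$ the nonzero numbers $|a\cdot g|$ have at most
\[
\sigma=O\bigl(N^{k+2}\log(2NK)\bigr)
\]
scales, over all choices of $A'$.

The scales of two positive numbers leave two possibilities for the scale of their quotient. So for a fixed state, set $I$ and index $i$, the positive slopes have at most $2\sigma^2$ scales. There are $n\le N$ states, at most $(N+1)^k$ sets $I$, and $n$ indices $i$. The total is at most $2N^2(N+1)^k\sigma^2$.
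\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $\ln\nu=O(N^2\log(2K))$. Hence $\ell+1=O\bigl(N^2\log(2NK)\,H\log(2H)\bigr)$. Substitute this and Lemma~\ref{lem:scales} into Lemma~\ref{lem:length}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:tight} and the Corollaries}\label{app:rest}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let
\[
d=\Bigl\lfloor\frac{k-2}3\Bigr\rfloor\ge\frac k7,\qquad m=\Bigl\lfloor\frac{N-5}{3d}\Bigr\rfloor\ge\frac{N-5}{\sqrt N-2}-1\ge\sqrt N .
\]
Apply Theorem~\ref{thm:lower} with $\delta=0$. The RMC has $3md+5\le N$ states. Let $q$ be the vector $p$ padded with zero coordinates. The matrix $A$ expresses the simplex and the padding with entries in $\{0,\pm1\}$. The matrix $B$ consists of $\Phi$ and $-\Phi$, so it has $6d+4\le N$ rows and rank at most $3d+2\le k$. Absorbing states need no rows in $B$. Thus all uncertainty sets have type $(N,1,k)$, and
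\[
I(N,k)\ge\lfloor N^{d/2}/2\rfloor=N^{\Omega(k)}.
\]

If $k(N)$ is bounded, Theorem~\ref{thm:upper} gives a polynomial bound. If it is unbounded, then so is $\min(k(N),\lfloor\sqrt N\rfloor)$. Since $I(N,k)$ is nondecreasing in $k$, the lower bound then exceeds every polynomial along a subsequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
The simplex, $L_\infty$ balls, and bounds on probabilities of events are defined by constraints with coefficients in $\{0,\pm1\}$. So is an $L_1$ ball, through the $2^n$ inequalities $\sum_i\pm(p_i-\hat p_i)\le\delta$. All of these go into $A$.

A weighted $L_1$ ball with weights $w\ge0$ is described by auxiliary variables $u$ with $\pm(p_i-\hat p_i)\le u_i\le1$, and one real constraint $w\cdot u\le\delta$. A Wasserstein ball is described by a nonnegative coupling with marginals $\hat p$ and $p$, and one real constraint on its transport cost. A halfspace is one real constraint. The intersection therefore has type $(N,1,k)$ with $N=O((k+1)n^2)$. Apply Theorem~\ref{thm:upper}.
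\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:negative}]
Use Theorem~\ref{thm:lower} with $m=2$ and $\delta=0$.

\emph{Item 1.} Merge the absorbing states of equal cost, and keep the old probabilities as auxiliary variables. Three states remain. By~\eqref{eq:objective} and~\eqref{eq:error}, evaluation and improvement depend only on $(\xi,\eta)$, so the lower bound is unchanged.

\emph{Item 2.} The set $\Un(s)$ is cut out of the simplex by $6d+4$ inequalities $a\cdot p\le f$. For each of them, choose a state $o$ that minimizes $a_o$, and put $w_i=a_i-a_o\ge0$. Let $\mathbf 1_o$ be the point mass at $o$. On the simplex,
\[
\sum_iw_i\,|p_i-\mathbf 1_o(i)|=a\cdot p-a_o .
\]
So the inequality defines a weighted $L_1$ ball with center $\mathbf 1_o$ and radius $f-a_o$. The radius is nonnegative because $\hat p$ is feasible.

\emph{Item 3.} Minimize the ratio $\gamma\eta/(1-\gamma p(s))$ over $\Un(s)$, starting from $\hat p$. When the current ratio is $e$, the Newton--Dinkelbach method moves to a minimizer of $\gamma\eta-e\,(1-\gamma p(s))$. These minimizers are exactly the maximizers of $\xi e-\eta$. By~\eqref{eq:objective} and~\eqref{eq:error}, the iterates form a run of \PI.
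\end{proof}

\end{document}
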